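# Plancherel–Rotach asymptotics of biorthogonal polynomials by comparison with Laguerre polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Wang–Yao asymptotics for the biorthogonal polynomials of the disordered wire model, with the same error terms in all regions. After a change of variable, two Wronskians with Laguerre functions and the maximum principle express the polynomials through two Laguerre polynomials, on a whole neighbourhood of the support. The proof allows a general analytic interaction function in place of $\sinh^2\sqrt x$.

## 1. Introduction

Let $W(x)=x^\alpha h(x)e^{-nV(x)}$. Let $p_j,q_j$ be the monic polynomials of degree $j$ with
$$\int_0^\infty p_i(x)\,q_j(f(x))\,W(x)\,dx=h_j\delta_{ij}.$$
The main theorem of Wang and Yao [WY, Theorem 1.5, stated in full as Theorem 5.1] concerns $f(x)=\sinh^2\sqrt x$ and any $V$ that is one-cut regular with a hard edge. For fixed $k$, it gives the asymptotics of $h_{n+k}$, and those of $p_{n+k}$ and $q_{n+k}$ off the support, in the bulk and at both edges.

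**Previous work.** The only proof I know is the original one, which follows Claeys and Wang [CW]. It performs a Deift–Zhou analysis of a vector Riemann–Hilbert problem, once for $p$ and once for $q$. Each analysis opens lenses, matches three parametrices, proves a uniqueness theorem and inverts a singular integral operator with a shift.

Laguerre-type orthogonal polynomials were treated earlier by Vanlessen [Va]. The recent contour integral methods of Claeys–Zhang [CZ] and Wang–Wolfs [WW] apply to ensembles of derivative type, including the exact DMPK ensemble. They do not cover general $V$ and $h$.

**What is new.**

1. A single comparison (Section 4) replaces both steepest descent analyses. It treats the bulk and the edges together, and uses no lenses and no integral equation.
2. It gives a new formula, Theorem 2(c), valid on a full neighbourhood of the support. The cosine, Airy and Bessel formulas are then inherited from the Laguerre polynomials by linearity.
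3. The function $f$ is general. In particular, the result for $q$ is the result for $p$ with $f^{-1}$ in place of $f$.
4. The explicit conformal map of [WY] is not needed in the proof. We derive it afterwards from a quadratic differential.

No result of [WY] is used. Besides elementary complex analysis, we use the fact that a compact Riemann surface of genus zero is the Riemann sphere, and the classical asymptotics of Laguerre polynomials. The Appendix proves the latter from the Liouville–Green theorem. We do not revisit the other results of [WY], such as the applications to conductance.

**Borrowed ideas.** The Cauchy transform in the variable $f(x)$ and the passage to a sphere come from [CW, WY]. The cancellation of jumps in a Wronskian underlies the formulation of Fokas, Its and Kitaev [FIK]. Transport of an equilibrium measure to a classical one was used for $\beta$-ensembles in [Sh, BFG].

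## 2. The theorem

### Hypotheses

**(H1)** The functions $f,V,h$ are real analytic on $[0,\infty)$, with $h>0$, $f(0)=0$, $f'>0$ and $f(\infty)=\infty$. Also $\alpha>-1$.

**(H2)** $V(x)/\log(x+f(x))\to\infty$ as $x\to\infty$, and $\int_0^\infty x^\alpha he^{-n_0V}dx<\infty$ for some $n_0\ge0$.

**(H3)** There are a probability measure $d\mu=\psi\,dx$ on $[0,b]$ and a constant $\ell$ such that
$$\phi(x)=\int\log|x-y|\,d\mu(y)+\int\log|f(x)-f(y)|\,d\mu(y)-V(x)-\ell$$
vanishes on $[0,b]$ and is negative on $(b,\infty)$. The density $\psi$ is continuous and positive on $(0,b)$. Moreover $\psi\sim\psi_0x^{-1/2}$ at $0$ and $\psi\sim\psi_b(b-x)^{1/2}$ at $b$, with $\psi_0,\psi_b>0$.

For $f=\sinh^2\sqrt x$, the growth condition of [WY] implies (H2), and their Requirement 1 is (H3).

The polynomials exist and are unique for $n>n_0$. Indeed, by Andréief's identity the $N\times N$ moment determinant equals
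$$\frac1{N!}\int\prod_{i<j}(x_j-x_i)(f(x_j)-f(x_i))\prod_iW(x_i)\,dx_i>0.$$

### The change of variable

Put $g(z)=\int\log(z-x)\,d\mu(x)$ and $\tilde g(w)=\int\log(w-f(x))\,d\mu(x)$. Their exponentials are single valued off $[0,b]$ and $[0,f(b)]$ respectively. The functions
$$\Lambda(z)=\frac{V(z)+\ell}2-\frac12\int\log\frac{f(z)-f(x)}{z-x}\,d\mu(x),\qquad \tilde\Lambda=V+\ell-\Lambda$$
are holomorphic near $[0,b]$. For $|t|>1$ let
$$E(t)=te^{(1/t-t)/2},\qquad a(t)=(1+t^{-1})^{-\alpha}(1-t^{-2})^{-1/2},\qquad a^*(t)=\frac1{(t-t^{-1})\,a(t)}.$$

**Lemma 1.** *The increasing map that carries $\mu$ to the law $\frac1{2\pi}\sqrt{(4-x)/x}\,dx$ on $[0,4]$ extends to a conformal map $\zeta$ on a neighbourhood $U$ of $[0,b]$. On $U\setminus[0,b]$,*
$$e^{g(z)-\Lambda(z)}=E(t),\qquad\text{where }\ \zeta(z)=2+t+t^{-1},\quad |t|>1. \tag{1}$$

The proof is in Section 3. We choose $U$ so that $\zeta(U)$ is the ellipse covered by a thin annulus $\mathcal A=\{1/\varrho<|t|<\varrho\}$. We may assume that on $U$ the functions $f,V,\log h,\Lambda$ are holomorphic and $f$ is injective. Holomorphic functions on $U$ are the same as holomorphic functions on $\mathcal A$ that are invariant under $t\mapsto1/t$.

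### The sphere and the amplitudes

Let $X_1=\hat{\mathbb C}\setminus[0,b]$, with coordinate $z$, and $X_2=\hat{\mathbb C}\setminus[0,f(b)]$, with coordinate $w$. Attach $X_1$ to the part $|t|>1$ of $\mathcal A$ by $z=z(t)$. Attach $X_2$ to the part $|t|<1$ by $w=f(z(t))$.

The result is an annulus capped by two discs, so it is a Riemann sphere $X$. There is a unique global coordinate $\sigma$ with
$$\sigma\sim z\ \text{ at }\infty_1,\qquad \sigma\sim\lambda/w\ \text{ at }\infty_2,$$
for some constant $\lambda$. Let $\sigma_0,\sigma_b$ be its values at $t=-1,1$, the points over $z=0,b$.

By uniqueness, $\sigma$ commutes with complex conjugation. It is therefore real and monotone along the real circle of $X$, which passes through $\infty_1$, $t=1$, $\infty_2$, $t=-1$ in this order. Hence $\sigma_0<0<\sigma_b$ and $\lambda>0$.

Splitting $\log h$ by Cauchy's formula in the $\sigma$-plane gives $1/h=D\tilde D$ on $\mathcal A$. Here $D$ and $\tilde D$ are holomorphic and zero-free on $X_1\cup\mathcal A$ and $X_2\cup\mathcal A$ respectively, and $D(\infty_1)=1$. Fix $k\in\mathbb Z$ and define
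$$\begin{aligned}
G(z)&=\sigma^k\Big(\frac\sigma z\Big)^{\alpha}\Big(1-\frac{\sigma_0}\sigma\Big)^{\alpha+\frac12}\Big(1-\frac{\sigma_b}\sigma\Big)^{\frac12}D\,\frac{d\sigma}{dz}&&\text{on }X_1,\\
\tilde G(w)&=\Big(\frac\lambda\sigma\Big)^k\Big(1-\frac\sigma{\sigma_0}\Big)^{-\alpha-\frac12}\Big(1-\frac\sigma{\sigma_b}\Big)^{-\frac12}\frac{\tilde D}{\tilde D(\infty_2)}&&\text{on }X_2,\\
h_*&=2\pi\lambda^k|\sigma_0|^{\alpha+\frac12}\sigma_b^{\frac12}\big/\tilde D(\infty_2).
\end{aligned}\tag{2}$$
Each fractional power is taken of a zero-free function on a simply connected domain, and is normalised to be $1$ at infinity. Thus $G$ and $\tilde G$ are holomorphic and zero-free at finite points, with $G\sim z^k$ and $\tilde G\sim w^k$.

### Statement

The edge coordinates are
$$f_b=\big(-\tfrac32\log E\big)^{2/3}\ \text{ near }b,\qquad f_0=\tfrac14\log^2(-E)\ \text{ near }0.$$
Since $\log(\pm E(\pm e^\tau))=\tau\mp\sinh\tau$, they are conformal functions of $\zeta$, hence of $z$. By (1), $f_b'(b)=(\pi\psi_b)^{2/3}$ and $f_0'(0)=-(\pi\psi_0)^2$.

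In the upper half of $U$, let $G^\circ$ denote the continuation of $G$ from the lower half through $(0,b)$. With principal powers, set
$$S_b^\pm=f_b^{\pm1/4}(G\mp iG^\circ),\qquad S_0^\pm=f_0^{\alpha/2\pm1/4}(G\pm ie^{i\pi\alpha}G^\circ).$$

We say that a sequence $P_n$ has **Plancherel–Rotach asymptotics with amplitude $G$** if $S_b^\pm$ and $S_0^\pm$ extend holomorphically to neighbourhoods of $b$ and $0$ respectively, and
$$P_n=\big(G+O(\tfrac1n)\big)E^n+\big(G^\circ+O(\tfrac1n)\big)E^{-n},\tag{3}$$
$$P_n=\sqrt\pi\Big[\big(S_b^++O(\tfrac1n)\big)n^{\frac16}\mathrm{Ai}(n^{\frac23}f_b)-\big(S_b^-+O(\tfrac1n)\big)n^{-\frac16}\mathrm{Ai}'(n^{\frac23}f_b)\Big],\tag{4}$$
$$P_n=(-1)^n\sqrt{\pi n}\,f_0^{-\frac\alpha2}\Big[\big(S_0^++O(\tfrac1n)\big)I_\alpha(2n\sqrt{f_0})+\big(S_0^-+O(\tfrac1n)\big)\sqrt{f_0}\,I_\alpha'(2n\sqrt{f_0})\Big].\tag{5}$$
Formula (3) is to hold uniformly on compact subsets of $\{z\in U:\operatorname{Im}z\ge0,\ 0<\operatorname{Re}\zeta<4\}$, with boundary values taken from above. Formulas (4) and (5) are to hold uniformly in fixed neighbourhoods of $b$ and $0$. The same definition applies to other amplitudes.

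Finally, let $\pi_j(x)$ be the monic multiple of the Laguerre polynomial $L_j^{(\alpha)}(nx)$, and put
$$u_j(\zeta)=e^{n-n\zeta/2}\,\pi_{n+j}(\zeta),\qquad j=0,1.$$

**Theorem 2.** *Assume (H1)–(H3), let $U$ be small enough, and put $N=n+k$. As $n\to\infty$, the following hold.*

**(a)** *Uniformly outside any neighbourhoods of $[0,b]$ and $[0,f(b)]$ respectively,*
$$p_N(z)=G(z)e^{ng(z)}\big(1+O(\tfrac1n)\big),\qquad q_N(w)=\tilde G(w)e^{n\tilde g(w)}\big(1+O(\tfrac1n)\big).$$

**(b)** $h_N=h_*e^{n\ell}\big(1+O(\tfrac1n)\big)$.

**(c)** *There are holomorphic functions $c_0,c_1$ on $U$ with $G=(c_0+c_1t)\,a(t)$, and uniformly on $U$,*
$$e^{-n\Lambda}p_N=\big(c_0+O(\tfrac1n)\big)u_0(\zeta)+\big(c_1+O(\tfrac1n)\big)u_1(\zeta).$$
*The same holds for $e^{-n\tilde\Lambda}\,q_N\circ f$, with $\tilde G\circ f$ in place of $G$.*

**(d)** *The functions $e^{-n\Lambda}p_N$ and $e^{-n\tilde\Lambda}\,q_N\circ f$ have Plancherel–Rotach asymptotics with amplitudes $G$ and $\tilde G\circ f$ respectively.*

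Section 5 shows that (a), (b) and (d) give [WY, Theorem 5.1].

## 3. Preparations

**Proof of Lemma 1.** Write $z=\frac b4(2+\omega+\omega^{-1})$ with $|\omega|>1$. Since $\psi\in L^{3/2}$, the function $e^{g-\Lambda}$ is continuous up to $|\omega|=1$. On $[0,b]$ we have $\operatorname{Re}(g-\Lambda)=\phi/2=0$. So its value at $\omega=e^{i\theta}$ is $e^{i\vartheta(\theta)}$, where $\vartheta$ is odd, $\vartheta(\theta+2\pi)=\vartheta(\theta)+2\pi$, and
$$\vartheta(\theta)=\pi\mu([x,b]),\qquad x=b\cos^2(\theta/2),\quad 0\le\theta\le\pi.$$
By Schwarz reflection, $e^{g-\Lambda}$ continues across the unit circle, so $\vartheta$ is real analytic. By (H3), its derivative $\pi\psi(x)\sqrt{x(b-x)}$ is positive except for double zeros at $2\pi\mathbb Z$.

The function $\eta-\sin\eta$ has the same properties, and $E(e^{i\eta})=e^{i(\eta-\sin\eta)}$. The equation $\eta-\sin\eta=\vartheta(\theta)$ therefore defines an odd analytic diffeomorphism $\theta\mapsto\eta$ of the circle. (At $\theta=0$, take cube roots of both sides.)

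This diffeomorphism extends to a conformal map $\omega\mapsto t$ near the circle, which preserves the outside and satisfies $t(1/\omega)=1/t(\omega)$. Hence $\zeta=2+t+t^{-1}$ is a conformal function of $z$, and (1) holds by the identity theorem. Finally, $(\eta-\sin\eta)/\pi$ is the mass that the stated law gives to $[2+2\cos\eta,4]$. ∎

Let $m=(z/\zeta)^\alpha h/\zeta'$, so that $z^\alpha h\,dz=m\,\zeta^\alpha d\zeta$. This function is holomorphic and zero-free on $U$.

**Lemma 3.** *The functions $\Theta=G/a(t)$ on $|t|>1$ and $\tilde\Theta=\tilde G/a(1/t)$ on $|t|<1$ extend to zero-free holomorphic functions on $\mathcal A$, and*
$$2\pi m\,\Theta\tilde\Theta=h_*\frac{d\log\sigma}{d\log t}.\tag{6}$$

**Proof.** Both quotients in
$$\Pi=\Big(\frac{\sigma-\sigma_0}{t+1}\Big)^{\alpha+\frac12}\Big(\frac{\sigma-\sigma_b}{t-1}\Big)^{\frac12}$$
are holomorphic and zero-free on $\mathcal A$, positive for $t>0$, and have winding number zero. So $\Pi$ is holomorphic and zero-free on $\mathcal A$. Substituting $\zeta=(t+1)^2/t$ and $d\zeta/dt=1-t^{-2}$ in (2), first for $t>0$, gives
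$$\Theta=\sigma^k\,\frac{d\log\sigma}{d\log t}\,\frac{\Pi Dh}m,\qquad \tilde\Theta=\frac{h_*}{2\pi}\,\sigma^{-k}\,\frac{\tilde D}\Pi.$$
Now multiply and use $D\tilde Dh=1$. ∎

**Symmetry.** Taking $f(x)$ as the integration variable replaces $f$ by $f^{-1}$ and preserves (H1)–(H3). It leaves $\ell$, $h_j$, $\zeta$ and $m$ unchanged. It exchanges $p,g,\Lambda,X_1$ with $q,\tilde g,\tilde\Lambda,X_2$, and replaces $t,\sigma$ by $1/t,\lambda/\sigma$.

Section 4 uses only Lemma 3 and the properties of $G,\tilde G$ listed after (2). These are symmetric under the exchange. *It therefore suffices to prove the theorem for $p$.*

**Pairs.** Consider a domain in the $\zeta$-plane. Call $(u,v)$ a *pair* if $u$ is holomorphic, $v$ is holomorphic off $[0,\infty)$ with continuous boundary values on $(0,\infty)$, and
$$v_+-v_-=-i\zeta^\alpha u\ \text{ on }(0,\infty),\qquad v=o(1/|\zeta|)\ \text{ at }0.$$
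For any two pairs $(u,v)$ and $(\hat u,\hat v)$,
$$\text{the Wronskian }\ u\hat v-v\hat u\ \text{ is holomorphic.}\tag{7}$$
Indeed, its jump cancels and its singularity at $0$ is removable.

The Cauchy transform of $x^\alpha$ times an analytic function is $O(|\zeta|^{\min(\alpha,0)}\log\frac1{|\zeta|})$ at $0$. So by the Plemelj formula, $(u_j,v_j)$ is a pair, where
$$v_j(\zeta)=\frac{e^{n+n\zeta/2}}{2\pi}\int_0^\infty\frac{\pi_{n+j}(x)\,x^\alpha e^{-nx}}{\zeta-x}\,dx.$$

The next proposition is classical; see [Er, FW, DGS2]. The Appendix proves it in our normalisation.

**Proposition 4 (Laguerre asymptotics).** *Let $j\in\{0,1\}$. Uniformly on compact subsets of $\mathbb C\setminus[0,4]$, with either boundary value on $(4,\infty)$,*
$$u_j=t^ja\,E^n\big(1+O(\tfrac1n)\big),\qquad v_j=t^{-j}a^*E^{-n}\big(1+O(\tfrac1n)\big).\tag{8}$$
*Moreover, $u_j$ has Plancherel–Rotach asymptotics with amplitude $t^ja$.*

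## 4. Proof of Theorem 2

We build one function on each of $X_1$, $X_2$ and $\mathcal A$. They nearly agree on the overlaps, and this forces all three to be nearly constant. Write $p=p_N$. All implied constants are independent of $n$.

### Step 1. The functions on the two caps

Let
$$C(w)=\int_0^\infty\frac{p(x)W(x)}{w-f(x)}\,dx,\qquad L(w)=-\frac{d\log\sigma}{dw},\qquad B(w)=\frac{e^{n(\tilde g(w)-\ell)}\,\tilde G(w)}{h_*L(w)}.$$
Define
$$F=\frac{p\,e^{-ng}}G\ \text{ on }X_1,\qquad F=BC\ \text{ on }X_2\setminus(f(b),\infty].$$
Then $F$ is holomorphic on $X_1$, and $F(\infty_1)=1$. On $U$ put
$$P=e^{-n\Lambda}p,\qquad K=\frac{f'}{2\pi m\zeta'}\,e^{n(V-\Lambda)}\,C\circ f.$$
Since $C_+-C_-=-2\pi i\,pW/f'$, these form a pair $(P,K)$. For $|t|>1$ and $z=z(t)$,
$$P=aE^n\,(\Theta F)(t),\qquad K=a^*E^{-n}\,(\Theta F)(1/t).\tag{9}$$
The first identity follows from (1). For the second, use $e^{\tilde g-\ell}=e^{V-\Lambda}E$, and note that at the point $1/t$ of $X_2$, Lemma 3 gives
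$$\tilde G=a(t)\,\tilde\Theta,\qquad h_*L=\frac{2\pi m\,\Theta\tilde\Theta\,\zeta'}{f'\cdot(t-t^{-1})}.$$

### Step 2. The function on the annulus

By (7), the Wronskians $A_j=Pv_j-Ku_j$ are holomorphic on all of $U$. Hence
$$R(t)=\frac{tA_0(z(t))-A_1(z(t))}{\Theta(t)}$$
is holomorphic on all of $\mathcal A$. By (8) and (9),
$$(t-t^{-1})A_j=t^{-j}(\Theta F)(t)\big(1+O(\tfrac1n)\big)-t^{j}(\Theta F)(1/t)\big(1+O(\tfrac1n)\big),$$
locally uniformly in $1<|t|<\varrho$.

Substitute this in $R(t)$ and $R(1/t)$. In each case one of the two leading terms cancels, and we get
$$|R-F|(t)+|R-F|(1/t)=O(\tfrac1n)\big(|F(t)|+|F(1/t)|\big).$$
Since $|F|\le|R|+|R-F|$, for large $n$ we may replace $F$ by $R$ on the right.

Fix $1<r_1<r_2<r_3<\varrho$, and let
$$M=\max\{|R(t)|:\ r_3^{-1}\le|t|\le r_3\}<\infty.$$
We have shown that, for each fixed $r\in(1,r_3)$,
$$F=R+O(M/n)\qquad\text{on the two collars }\ r\le|t|^{\pm1}\le r_3.\tag{10}$$
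In particular, the maximum principle gives $|F|\le2M$ on the part of $X_1$ outside $|t|=r_1$, for large $n$.

### Step 3. Removing the cut on the second cap

Let $x_1=z(r_1)>b$ and
$$T(w)=\int_{x_1}^\infty\frac{B(f(x))\,p(x)W(x)}{w-f(x)}\,dx.$$
Write $B=w^{N+1}B_0$. Then $B_0$ is holomorphic on $X_2$, with $B_0(\infty)=e^{-n\ell}/h_*$. Biorthogonality gives
$$w^{N+1}C(w)=h_N+\int_0^\infty\frac{pf^{N+1}W}{w-f}\,dx,$$
and therefore
$$F-T=B_0(w)\Big(h_N+\int_0^{x_1}\frac{pf^{N+1}W}{w-f}\,dx\Big)+\int_{x_1}^\infty\frac{B_0(w)-B_0(f)}{w-f}\,pf^{N+1}W\,dx.$$
The difference quotient is holomorphic on $X_2\times X_2$ and vanishes at $w=\infty$. Thus $F-T$ is holomorphic on $\hat{\mathbb C}\setminus[0,f(x_1)]$, and
$$(F-T)(\infty_2)=h_Ne^{-n\ell}/h_*.\tag{11}$$

We claim that, for some $\varepsilon>0$,
$$T=O(Me^{-\varepsilon n})\qquad\text{for }\ r_3^{-1}\le|t|\le r_2^{-1}.\tag{12}$$
The numerator in $T$ equals
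$$F(x)\,e^{n\phi(x)}\,x^\alpha h(x)\,\frac{G(x)\,\tilde G(f(x))}{h_*L(f(x))},$$
where $F(x)$ is taken on $X_1$, so that $|F(x)|\le2M$. The last fraction grows at most like a fixed power of $x+f(x)$. By (H2) and (H3), $\phi\le-V/2$ for large $x$, and $\sup_{x\ge x_1}\phi<0$. By (H2) again, the numerator has $L^1$ norm $O(Me^{-\varepsilon n})$.

In a fixed complex neighbourhood of $[z(r_2),z(r_3)]$, the numerator is also holomorphic and $O(Me^{-\varepsilon n})$, because $e^\phi=E^2$ has modulus less than $1$ there. Push that part of the path into the half-plane opposite to $w$. The denominator is then bounded below, and (12) follows.

### Step 4. The maximum principle

The circles $|t|=r_2^{\pm1}$ divide $X$ into two caps and an annulus. Let $\Phi$ equal $F$ on the first cap, $R$ on the annulus, and $F-T$ on the second cap. Each piece is holomorphic up to its boundary, and $\Phi(\infty_1)=1$.

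Let $\Gamma$ be the image of the two circles in the $\sigma$-plane, oriented counterclockwise. Cauchy's formula gives
$$\Phi(\sigma)=1+\frac1{2\pi i}\int_\Gamma\frac{\Phi_{\rm in}(\sigma')-\Phi_{\rm out}(\sigma')}{\sigma'-\sigma}\,d\sigma'.$$
By (10) and (12), the numerator is $O(M/n)$. So $\Phi=1+O(M/n)$ at any fixed distance from $\Gamma$.

Applying (10) and (12) once more, we get $R=1+O(M/n)$ on the circles $|t|=r_3^{\pm1}$. The maximum principle now gives $M\le1+O(M/n)$. Hence $M\le2$ for large $n$, and
$$R=1+O(\tfrac1n)\ \text{ for }r_3^{-1}\le|t|\le r_3,\qquad \Phi(\infty_2)=1+O(\tfrac1n).\tag{13}$$

### Step 5. Conclusion

By (10) and (13), $F=1+O(1/n)$ on each circle $|t|=r$ with $1<r<r_3$. The same then holds outside that circle in $X_1$, which proves (a). Equations (11) and (13) prove (b).

Put
$$c_1=\frac{\Theta(t)-\Theta(1/t)}{t-t^{-1}},\qquad c_0=\frac{t\,\Theta(1/t)-t^{-1}\Theta(t)}{t-t^{-1}}.$$
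These are holomorphic functions of $z\in U$, and $c_0+c_1t=\Theta$. Using (13) at $t$ and $1/t$ gives
$$A_0=c_1+O(\tfrac1n),\qquad -A_1=c_0+O(\tfrac1n)\qquad\text{on }|t|=r_3.$$
On the same curve, (8) gives $d:=u_1v_0-u_0v_1=1+O(1/n)$. All these functions are holomorphic in $U$, so the three estimates persist inside the curve. Shrink $U$ to that region. The algebraic identity
$$d\cdot P=A_0u_1-A_1u_0$$
now proves (c).

Formulas (3)–(5) are linear in the amplitude, over holomorphic functions of $z$. So (c) and Proposition 4 show that $P$ has Plancherel–Rotach asymptotics with amplitude $c_0a+c_1ta=G$. This is (d). ∎

## 5. The Wang–Yao formulas

### Scaling limits

Let $P_n$ be either function in Theorem 2(d), and write $G$ for its amplitude. On $(0,b)$ we have $G^\circ=\overline{G_+}$ and $E=e^{i\pi\mu([x,b])}$. So (3) reads
$$P_n(x)=2|G_+(x)|\Big[\cos\big(n\pi\mu([x,b])+\arg G_+(x)\big)+O(\tfrac1n)\Big].$$
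For bounded complex $y$, formulas (4) and (5) give
$$\begin{aligned}
P_n\Big(b+\frac{y}{f_b'(b)\,n^{2/3}}\Big)&=\sqrt\pi\,n^{1/6}\Big[S_b^+(b)\,\mathrm{Ai}(y)+O(n^{-1/3})\Big],\\
P_n\Big(\frac{-y}{f_0'(0)\,n^2}\Big)&=(-1)^n\sqrt\pi\,n^{\alpha+1/2}\Big[S_0^+(0)\,y^{-\alpha/2}J_\alpha(2\sqrt y)+O(\tfrac1n)\Big].
\end{aligned}\tag{14}$$
Solving the definition of $S^\pm$ for $G$ shows that
$$S_b^+(b)=2\lim_{z\downarrow b}f_b^{1/4}G,\qquad S_0^+(0)=2\lim_{z\uparrow0}f_0^{\alpha/2+1/4}G.\tag{15}$$

### The coordinate for $f=\sinh^2\sqrt x$

When $w=\sinh^2\sqrt z$, we have
$$\frac{dz^2}z=\frac{dw^2}{w(w+1)}.$$
The two sides therefore define one meromorphic quadratic differential on $X$. Away from $\infty_1$, its only zeros and poles are a double zero at $t=1$, a simple pole at $w=-1$, and a double pole at $\infty_2$ with leading coefficient $1$.

The value of $\sigma$ at $w=-1$ is negative. Call it $-c^2/4$, with $c>0$, and write $\sigma=\frac{c^2}4(s-1)$. Let $s_1<0$ and $s_2>1$ correspond to $\sigma_0$ and $\sigma_b$. Since $z\sim c^2s/4$ at $\infty_1$,
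$$\frac{dz^2}z=\frac{c^2}4\,\frac{(s-s_2)^2}{s(s-1)^2}\,ds^2.\tag{16}$$
The coefficient at $s=1$ forces $s_2=1+2/c$. Integration gives
$$z=\mathbf J_c(s):=\frac14\Big(c\sqrt s+\operatorname{arcosh}\frac{s+1}{s-1}\Big)^2.$$
The constant of integration vanishes because $z$ is meromorphic in $s$ at infinity.

Setting $s=s_2$ gives $2\sqrt b=\sqrt{c^2+2c}+\operatorname{arcosh}(c+1)$, which is the definition of $c$ in [WY]. On $X_2$ we have $w=f(\mathbf J_c(s))$ by continuation. Letting $s\downarrow1$ gives $w\sim e^c/(s-1)$, so $\lambda=c^2e^c/4$.

Thus the values of $s$ at $z\in X_1$ and at $f(z)\in X_2$ are the inverse branches $\mathbf I_1(z)$ and $\mathbf I_2(z)$ of [WY]. Using (16) for $d\sigma/dz$, formula (2) becomes
$$\begin{aligned}
G&=\Big(\frac{c^2}4\Big)^{\alpha+\frac12+k}\Big(\frac{s-s_1}{\mathbf J_c(s)}\Big)^{\alpha+\frac12}\Big(\frac s{s-s_2}\Big)^{\frac12}(s-1)^kD(s),\\
\tilde G&=\frac{e^{kc}}{(s-1)^k}\Big(\frac{1-s_1}{s-s_1}\Big)^{\alpha+\frac12}\Big(\frac{s_2-1}{s_2-s}\Big)^{\frac12}\frac{\tilde D(s)}{\tilde D(1)},\\
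h_*&=\frac{2\pi}{\tilde D(1)}\Big(\frac{c^2(1-s_1)}4\Big)^{\alpha+\frac12}\Big(\frac{c^2}4\Big)^{k+\frac14}e^{kc}.
\end{aligned}$$
These are $G_k$, $\tilde G_k$ and the norming constant of [WY, Theorem 5.1]. The continuations $G^\circ$ and $(\tilde G\circ f)^\circ$ are their $G_k(\mathbf I_2)$ and $\tilde G_k(\mathbf I_1)$. Their four edge constants follow from (15), because (16) gives
$$|s-s_2|\sim\frac{2\sqrt2\,s_2^{1/4}}{c\,b^{1/4}}\,|z-b|^{1/2},\qquad |s-s_1|\sim\frac{4\sqrt{-s_1}\,(1-s_1)}{c\,(s_2-s_1)}\,|z|^{1/2}.$$

### Regions and error terms

Part (a) covers the outer region of [WY]. For small $\delta$, formulas (4) and (5) cover their half-discs of radius $\delta$. Formula (3) covers the strip of height $\delta/2$ between the half-discs, since $\operatorname{Re}\zeta(x+iy)=\zeta(x)+O(y^2)$.

In [WY] the errors appear as factors $1+O(1/n)$ multiplying $G$ and $G^\circ$. Our form implies theirs. Indeed, by Lemma 3, $|G|$ and $|G^\circ|$ are comparable to $1$ in the bulk, to $|f_b|^{-1/4}$ near $b$, and to $|f_0|^{-\alpha/2-1/4}$ near $0$.

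The printed statement in [WY] has some misprints, which our formulas correct:

- Several factors $1+O(1)$ should be $1+O(1/n)$.
- At the hard edge a factor $(-1)^n$ is missing, as the sign of $p_N(0)$ shows.
- The $I'_\alpha$ term should have the same prefactor $n^{1/2}f_0^{1/4}$ as the $I_\alpha$ term, and the phases should be those in $S_0^\pm$.
- The Bessel limits should contain $f_0'(0)$ in place of $f_0$. For $\alpha<0$, their error near $y=0$ must be read as in (14).

## Appendix. Proof of Proposition 4

This appendix concerns only classical special functions.

**Outer estimates.** Let $\nu=n+j+\frac{\alpha+1}2$. The functions $\zeta^{(1+\alpha)/2}u_j$ and $(-\zeta)^{(1-\alpha)/2}v_j$ are constant multiples of the Whittaker functions $W_{\nu,\alpha/2}(n\zeta)$ and $W_{-\nu,\alpha/2}(-n\zeta)$. For the second, insert Rodrigues' formula, integrate by parts and use [DLMF, 13.4.4]. As functions of $x=n\zeta/\nu$, they are the solutions of
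$$y''=\Big(\nu^2\,\frac{x-4}{4x}+\frac{\alpha^2-1}{4x^2}\Big)y$$
that are recessive at $+\infty$ and $-\infty$ respectively.

Put $x=2+2\cosh\tau$ and $\xi=\tau-\sinh\tau$, so that $(d\xi/dx)^2=(x-4)/(4x)$. The Liouville–Green theorem [Ol, Ch. 6, Theorem 11.1] says that the solution recessive at $\pm\infty$ is a constant times
$$\Big(\frac x{x-4}\Big)^{1/4}e^{\pm\nu\xi}(1+\epsilon),\qquad|\epsilon|\le e^{\mathcal V/\nu}-1.$$
This holds at every point reached from $\pm\infty$ by a path that avoids $0$ and $4$ and on which $\pm\operatorname{Re}\xi$ is nondecreasing. Here $\mathcal V$ is the variation of the error-control function along the path. In our case that function is independent of $\nu$, and its derivative is regular for $x\ne0,4$ and is $O(x^{-2})$ at infinity.

Write $\tau=\rho+i\theta$. By conjugation symmetry we may take $0\le\theta\le\pi$. Since $\operatorname{Re}\xi=\rho-\sinh\rho\cos\theta$, the following paths are admissible.

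- For $u_j$ and $\rho>0$: come in along $\theta=0$, then increase $\theta$ at fixed $\rho$.
- For $v_j$ and $\rho>0$: come in along $\theta=\pi$, then decrease $\theta$ at fixed $\rho$.
- For $v_j$ and $0<\theta<\pi$: one may then decrease $\rho$, even through $0$, as long as $\cosh\rho\cos\theta<1$, that is, $\operatorname{Re}x<4$.

Thus $\epsilon=O(1/n)$ on the compact sets in question, and also along the real rays to infinity.

At fixed $n\zeta$ we have $\partial_\nu(\nu\xi)=\tau$ and $\partial_\nu^2(\nu\xi)=-x/(2\nu\sinh\tau)$. Taylor's formula at $\nu=n$ gives
$$\nu\xi=n\log E+(\nu-n)\log t+O(\tfrac1n),$$
with the same uniformity. This proves (8) up to constant factors.

Letting $\zeta\to\pm\infty$ shows that these factors are $1+O(1/n)$. For $u_j$, this is because $\pi_{n+j}$ is monic. For $v_j$, it is because Stirling's formula gives
$$\int_0^\infty\pi_{n+j}^2\,x^\alpha e^{-nx}dx=\frac{(n+j)!\,\Gamma(n+j+\alpha+1)}{n^{2n+2j+\alpha+1}}=2\pi e^{-2n}\big(1+O(\tfrac1n)\big).$$

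**The bulk.** For any pair $(u,v)$, define in the upper half-plane
$$u^\sharp=i\zeta^{-\alpha}v,\qquad u^\flat=u-u^\sharp.$$
If $u$ and $v$ commute with conjugation, the jump relation says exactly that $u^\flat=\overline{u^\sharp}$ on the positive axis.

From now on let $G=t^ja$. On $(0,4)$ we have $|a|^2=i\zeta^{-\alpha}/(t-t^{-1})$, and hence $G^\circ=i\zeta^{-\alpha}t^{-j}a^*$. The third type of path carries the estimate for $v_j$ across $(0,4)$. Together with reflection, this gives
$$u_j^\sharp=G^\circ E^{-n}\big(1+O(\tfrac1n)\big),\qquad u_j^\flat=GE^n\big(1+O(\tfrac1n)\big).\tag{17}$$
The first estimate is locally uniform in the closed upper half-plane minus $\{0,4\}$. The second is locally uniform in the part where $0<\operatorname{Re}\zeta<4$. Their sum is (3).

**The edges.** As in [DGS1], we estimate the coefficient functions on a circle around the edge $e\in\{0,b\}$.

At the soft edge, let $Z=n^{2/3}f_b$ and take
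$$u=\mathrm{Ai}(Z),\qquad u^\sharp=e^{i\pi/3}\mathrm{Ai}(e^{-2\pi i/3}Z),\qquad u^\flat=e^{-i\pi/3}\mathrm{Ai}(e^{2\pi i/3}Z).$$
At the hard edge, let $Y=2n\sqrt{f_0}$, so that $-\pi/2\le\arg Y\le0$ in the upper half-plane, and take
$$(u,u^\sharp,u^\flat)=f_0^{-\alpha/2}\Big(I_\alpha(Y),\ -\tfrac i\pi e^{-i\pi\alpha}K_\alpha(Y),\ \tfrac i\pi K_\alpha(e^{i\pi}Y)\Big).$$
In both cases $u=u^\sharp+u^\flat$ by [DLMF, 9.2.12, 10.34.2], and $u^\flat=\overline{u^\sharp}$ on the positive axis. Extending $v=-i\zeta^\alpha u^\sharp$ by reflection therefore gives a pair in a disc about the edge. At the hard edge, explicitly, $v=-\pi^{-1}(-\zeta)^\alpha f_0^{-\alpha/2}K_\alpha(Y)$.

Applying $d/dZ$, respectively $Y\,d/dY$, to the special functions gives a second pair. The Wronskian of the two pairs is a nonzero constant times $\zeta^\alpha$, respectively $(-\zeta/f_0)^\alpha$, so it has no zeros in the disc.

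Scale the two pairs by real constants so that their first components $y_+,y_-$ are the functions multiplying $S_e^+,S_e^-$ in (4) or (5). By (7) and Cramer's rule, $(u_j,v_j)$ is a combination of these pairs. The coefficients $C_+,C_-$ are holomorphic in the disc and real on the real axis.

Let $(\beta,\chi)=(-i,1)$ at the soft edge and $(\beta,\chi)=(ie^{i\pi\alpha},f_0^{\alpha/2})$ at the hard edge. Fix a small closed upper half-circle about the edge. The large-argument expansions [DLMF, 9.7.5–6, 10.40.1–4] give
$$y_\pm^\sharp=\pm\frac{f_e^{\mp1/4}}{2\beta\chi}E^{-n}\big(1+O(\tfrac1n)\big),\qquad y_\pm^\flat=\frac{f_e^{\mp1/4}}{2\chi}E^{n}\big(1+O(\tfrac1n)\big).$$
The first estimate holds on the whole half-circle. The second holds on a short arc adjoining the support, and it holds on the remaining arc with $y_\pm$ in place of $y_\pm^\flat$.

Compare these with (17), using (8) for $u_j$ on the remaining arc. At every point of the half-circle we obtain the system
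$$f_e^{-1/4}C_++f_e^{1/4}C_-=2\chi G,\qquad f_e^{-1/4}C_+-f_e^{1/4}C_-=2\beta\chi G^\circ,$$
up to factors $1+O(1/n)$ in its coefficients and right-hand sides. Hence $C_\pm=S_e^\pm+O(1/n)$ there.

By reflection and the maximum principle, $C_\pm$ converge inside the circle, at rate $O(1/n)$, to holomorphic limits. The radius was arbitrary, so these limits extend $S_e^\pm$. This proves (4) and (5) for $u_j$. ∎
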